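\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Decomposition of Baire-1 functions]{The Sharp Decomposition Theorem for Functions of Baire Class One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta$ and $\gamma$ be the oscillation and convergence indices. For compact metric spaces and powers $a,c$ of $\omega$, Leung and Tang proved that $\beta(f)\le a\cdot c$ if and only if $f$ is the pointwise limit of a sequence $(f_n)$ with $\sup_n\beta(f_n)\le a$ and $\gamma((f_n))\le c$. They asked whether this holds for all countable ordinals. We show that it fails already for $a=c=2$, and we find the correct bound for every pair. Let $\omega^\alpha\le a<\omega^{\alpha+1}$. On any metrizable space, such a sequence exists whenever $\beta(f)\le\sup_{\nu<c}(\omega^\alpha\cdot\nu+a)$, and this bound is optimal on every metrizable space that is not scattered. For finite ordinals the bound is $a+c-1$. In particular, we determine all pairs for which the theorem of Leung and Tang is valid. We also characterize the limit functions intrinsically, and prove the same sharp bounds in every Baire class on Polish spaces.
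\end{abstract}
\maketitle

\section{Preliminaries}

Throughout, $X$ is a nonempty metrizable space, and functions are real-valued unless another range is indicated. The pointwise limits of sequences of continuous functions are the functions of \emph{Baire class one} (\emph{Baire-1}). Two ordinal indices that measure the complexity of such limits, the oscillation index $\beta$ and the convergence index $\gamma$, have been investigated in \cite{H-O-R}, \cite{K-L}, \cite{Ki} and \cite{L-T}, among other places. Our subject is the representation of a function as the limit of a sequence for which both indices are bounded in advance.

The indices are defined as follows. For $H\subseteq X$ and $\eps>0$, a point $x\in H$ belongs to $H^1(f,\eps)$ if each of its neighborhoods contains points $y,z\in H$ with $|f(y)-f(z)|\ge\eps$. It belongs to $H^1((f_n),\eps)$ if, for every $N$, each of its neighborhoods contains a point $y\in H$ with $|f_n(y)-f_{n'}(y)|\ge\eps$ for some $n,n'\ge N$. Iterating these operations, starting from $H$ and taking intersections at limit ordinals, gives relatively closed subsets $H^\eta(f,\eps)$ and $H^\eta((f_n),\eps)$ of $H$. Write $\beta_H(f,\eps)$ and $\gamma_H((f_n),\eps)$ for the first countable stages at which they are empty, the value being $\omega_1$ when there is no such stage. The \textbf{oscillation index} and the \textbf{convergence index} are
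\[
\beta_H(f)=\sup_{\eps>0}\beta_H(f,\eps),\qquad
\gamma_H((f_n))=\sup_{\eps>0}\gamma_H((f_n),\eps).
\]
The subscript is dropped when $H$ is the whole space.

The letters $a$ and $c$ always denote nonzero countable ordinals. Let $\cL_{a,c}(X)$ be the set of pointwise limits of sequences $(f_n)$ on $X$ such that
\[
\sup_n\beta(f_n)\le a\quad\text{and}\quad\gamma((f_n))\le c.
\]
For bounded functions on compact spaces, Kechris and Louveau \cite{K-L} identified these limits when $a=1$ and when $(a,c)=(\omega^\xi,\omega)$. Kiriakouli \cite{Ki} treated $(a,c)=(\omega,\omega^n)$ with $n$ finite. Leung and Tang then proved the following.

\begin{theorem}\label{old}
Let $K$ be a compact metric space.
\begin{enumerate}
\item \emph{\cite[Theorem 2.3]{L-T}} Every $f\in\cL_{a,c}(K)$ satisfies $\beta(f)\le a\cdot c$.
\item \emph{\cite[Theorems 4.5 and 5.5]{L-T}} The converse holds if $c$ is a power of $\omega$, or if $a=1$.
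\end{enumerate}
\end{theorem}

The case where both $a$ and $c$ are powers of $\omega$ is the main theorem of \cite{L-T}, and \cite[Problem 4.7]{L-T} asks whether the converse holds for all $a$ and $c$. Later work has concerned noncompact spaces and higher Baire classes. Elekes, Kiss and Vidny\'anszky \cite{E-K-V} developed the indices in that setting, and Kiss \cite{Ks} obtained there a version of the case $(\omega^\xi,\omega)$ for bounded functions. Leung, Ng and Tang \cite{L-N-T} settled the case $(1,\omega^\xi)$ for arbitrary functions on Polish spaces.

Our main result solves the problem for every pair $(a,c)$. Let $w=\omega^\alpha$ be the largest power of $\omega$ not exceeding $a$, and put
\[
a\star c=\sup_{\nu<c}(w\cdot\nu+a)=
\begin{cases}
w\cdot c&\text{if $c$ is a limit ordinal},\\
w\cdot d+a&\text{if $c=d+1$}.
\end{cases}
\]
Thus $a\star c=a+c-1$ for finite $a$ and $c$, and $(\omega\cdot2)\star2=\omega\cdot3$. Recall that a space is \emph{scattered} if each nonempty subset has an isolated point. An uncountable separable metrizable space is never scattered.

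\begin{theorem}\label{main}
Let $X$ be a metrizable space and let $a,c$ be nonzero countable ordinals.
\begin{enumerate}
\item $\{f:\beta(f)\le a\star c\}\subseteq\cL_{a,c}(X)\subseteq\{f:\beta(f)\le a\cdot c\}$.
\item If $X$ is not scattered, both bounds are optimal. That is, there is a bounded function $f\notin\cL_{a,c}(X)$ with $\beta(f)=(a\star c)+1$, and
\[
\sup\{\beta(g):g\in\cL_{a,c}(X)\}=a\cdot c.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{pairs}
The equality $\cL_{a,c}(X)=\{f:\beta(f)\le a\cdot c\}$ holds on every metrizable space if the leading coefficient in the Cantor normal form of $a$ is $1$, or if $c$ is not of the form $\nu+2$. For all other pairs $(a,c)$, it fails on every metrizable space that is not scattered.
\end{corollary}

The simplest counterexample is $\theta(x)+\theta(y)+\theta(z)$ on $[0,1]^3$, where $\theta$ is Thomae's function. It has oscillation index $4$ but is not in $\cL_{2,2}$ (Example \ref{thomae}). Note also that, by the case $a=1$ of Theorem \ref{main}(1), every function of countable oscillation index is Baire-1. So this need not be required in the definition of $\cL_{a,c}(X)$.

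When $a\star c<a\cdot c$, the value of $\beta(f)$ does not in general decide whether $f\in\cL_{a,c}(X)$. Theorem \ref{criterion} gives a necessary and sufficient condition, valid for all pairs, that involves only the oscillation of $f$ on closed sets. It also shows that the sequence can be taken uniformly bounded when $f$ is bounded. The first inclusion in Theorem \ref{main} is deduced from this criterion in \S4, and optimality is proved in \S5. In the last section, Theorem \ref{main} is extended to all Baire classes (Theorem \ref{higher}).

We use the following conventions. An ordinal-valued function $r$ on $X$ is \emph{upper semicontinuous} (usc) if all the sets $\{r\ge\eta\}$ are closed. Equivalently, each $x$ has a neighborhood on which $r\le r(x)$. A usc function on a closed set remains usc when extended by $0$. Suppose that $(F_\eta)_{\eta\le b}$ is a decreasing family of closed sets with $F_0=X$, $F_b=\emptyset$, and $F_\eta=\bigcap_{\zeta<\eta}F_\zeta$ at limit ordinals. Its \emph{level function} is the usc function $r:X\to[0,b)$ equal to $\eta$ on $F_\eta\setminus F_{\eta+1}$.

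The natural sum of ordinals, obtained by adding the coefficients of their Cantor normal forms, is denoted by $\oplus$. It is strictly increasing in each variable. With $w$ as above, the ordinals below $w$ are closed under $\oplus$, and
\begin{equation}\label{arith}
\mu+a=a\quad(\mu<w),\qquad a\cdot\lambda=w\cdot\lambda\quad(\lambda\text{ zero or a limit}).
\end{equation}
Finally, $\Delta=\{0,1\}^{\N}$ is the Cantor set, and $C^{(\mu)}$ is the $\mu$-th Cantor--Bendixson derivative of a space $C$.

\section{Oscillation and convergence on metrizable spaces}

This section collects the basic properties of the derived sets and proves the second inclusion in Theorem \ref{main}(1).

\begin{lemma}\label{basic}
Let $L\subseteq H\subseteq X$, let $\eps,\delta>0$, and let $\eta,\zeta<\omega_1$.

(a) $L^\eta(f,\eps)\subseteq L\cap H^\eta(f,\eps)$, with equality if $L$ is open in $H$.

(b) $H^{\eta+\zeta}(f,\eps)=(H^\eta(f,\eps))^\zeta(f,\eps)$.

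(c) If $|f-g|\le\delta$ on $H$, then $H^\eta(f,\eps+2\delta)\subseteq H^\eta(g,\eps)$.

(d) If $s:Z\to X$ is a continuous map of metrizable spaces, then $\beta(f\circ s)\le\beta(f)$ and $\gamma((f_n\circ s))\le\gamma((f_n))$. Hence $f\circ s\in\cL_{a,c}(Z)$ whenever $f\in\cL_{a,c}(X)$.
\end{lemma}

\begin{proof}
For $\eta=1$, (a) and (c) are immediate from the definition, and the general case follows by induction on $\eta$. Part (b) follows by induction on $\zeta$. For (d), induction shows that $s$ maps $Z^\eta(f\circ s,\eps)$ into $X^\eta(f,\eps)$, and $Z^\eta((f_n\circ s),\eps)$ into $X^\eta((f_n),\eps)$.
\end{proof}

We shall have to measure oscillation on several sets at once, with a different accuracy on each. Given $f$, closed sets $Y_1,\dots,Y_n$ and positive numbers $\eps_1,\dots,\eps_n$, put
\begin{equation}\label{joint}
D(H)=\bigcup_{m=1}^n(H\cap Y_m)^1(f,\eps_m).
\end{equation}
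This is a closed subset of $H$ when $H$ is closed. Its iterates $D^\eta$ are formed as before. It is convenient to describe them by ordinal-valued functions. Related devices are the gauges of \cite{L-T-Z} and the mind-change sequences of \cite{D-D-W}.

\begin{definition}
A usc ordinal-valued function $p$ on $X$ \emph{controls $f$ within $\eps$ on $Y$} if every $x\in Y$ has a neighborhood $U$ such that $|f(y)-f(z)|<\eps$ whenever $y,z\in U\cap Y$ and $p(y)=p(z)=p(x)$.
\end{definition}

\begin{lemma}\label{control}
Let $D$ be given by \eqref{joint} and let $1\le b<\omega_1$. Then $D^b(X)=\emptyset$ if and only if some usc $p:X\to[0,b)$ controls $f$ within $\eps_m$ on $Y_m$ for every $m\le n$. In that case the level function of $(D^\eta(X))$ is such a function.
\end{lemma}

\begin{proof}
Suppose $D^b(X)=\emptyset$ and let $p$ be the level function. If $x\in Y_m$ and $p(x)=\eta$, then $x\notin(D^\eta(X)\cap Y_m)^1(f,\eps_m)$. This gives the required neighborhood.

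Conversely, given $p$, we show by induction that $D^\eta(X)\subseteq\{p\ge\eta\}$. Only the successor step needs proof. Assume the inclusion for $\eta$, and let $x\in D^\eta(X)$ satisfy $p(x)=\eta$. By upper semicontinuity, $p=\eta$ at all points of $D^\eta(X)$ near $x$. Therefore $x\notin(D^\eta(X)\cap Y_m)^1(f,\eps_m)$ for each $m$, and $x\notin D^{\eta+1}(X)$.
\end{proof}

In particular, $\beta(f,\eps)\le b$ if and only if some usc $p:X\to[0,b)$ controls $f$ within $\eps$ on $X$. Part (b) of the next result is the local form of \cite[Proposition 2.2]{L-T}.

\begin{proposition}\label{upper}
Suppose that $f_n\to f$ pointwise and $\gamma((f_n))\le c$. Let $\eps>0$, and let $q:X\to[0,c)$ be the level function of $(X^\nu((f_n),\eps))$.

(a) For each $x$ there are an open neighborhood $U$ of $x$ and $N\in\N$ such that $|f_n-f|\le\eps$ on $U\cap\{q\ge q(x)\}$ for all $n\ge N$.

(b) If $\sup_n\beta(f_n)\le a$, then $X^{a\cdot\nu}(f,3\eps)\subseteq\{q\ge\nu\}$ for all $\nu\le c$. Consequently, $\beta(f)\le a\cdot c$.
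\end{proposition}

\begin{proof}
Let $q(x)=\nu$ and $H=\{q\ge\nu\}$. As $x\notin H^1((f_n),\eps)$, there are $U$ and $N$ such that $|f_n-f_{n'}|<\eps$ on $U\cap H$ for $n,n'\ge N$. Letting $n'\to\infty$ gives (a). Under the hypothesis of (b), Lemma \ref{basic} gives
\[
U\cap H^a(f,3\eps)=(U\cap H)^a(f,3\eps)\subseteq(U\cap H)^a(f_N,\eps)=\emptyset.
\]
Thus $\{q\ge\nu\}^a(f,3\eps)\subseteq\{q\ge\nu+1\}$ for every $\nu<c$, and (b) follows by induction on $\nu$.
\end{proof}

\section{A criterion for decomposition}

Here we characterize $\cL_{a,c}(X)$ for arbitrary $a$ and $c$. Call a function $g$ \emph{$b$-stratified} if there is a usc $p:X\to[0,b)$ such that the restriction of $g$ to each set $\{p=\eta\}$ is continuous. Such a $p$ controls $g$ within every $\eps$, so $\beta(g)\le b$. The following lemma adapts the partition of unity argument of \cite[Lemma 3.1 and Theorem 3.2]{L-T} to several accuracies.

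\begin{lemma}\label{approx}
Let $Y_1,\dots,Y_n$ be closed. Suppose that $p:X\to[0,b)$ is usc and controls $f$ within $\eps_m$ on $Y_m$ for every $m\le n$. Then there is a $b$-stratified function $g$, with values in the convex hull of $f(X)$, such that $|g-f|<\eps_m$ on $Y_m$ for every $m\le n$.
\end{lemma}

\begin{proof}
We define $g$ separately on each set $L=\{p=\eta\}$. Every $x\in L$ has a relatively open neighborhood $U_x$ in $L$ such that
\[
|f(y)-f(x)|<\eps_m\quad\text{for all }m\le n\text{ and }y\in U_x\cap Y_m.
\]
Indeed, use the control when $x\in Y_m$, and make $U_x$ miss $Y_m$ when $x\notin Y_m$. Take a locally finite partition of unity $(\varphi_x)_{x\in L}$ on $L$ subordinate to $(U_x)_{x\in L}$, and let $g=\sum_x f(x)\varphi_x$ on $L$. This function is continuous on $L$. If $y\in L\cap Y_m$, then $g(y)$ is a finite convex combination of numbers at distance less than $\eps_m$ from $f(y)$.
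\end{proof}

For closed sets $Y_1,\dots,Y_n$, let $D$ be given by \eqref{joint} with $\eps_m=2^{-m}$. Denote by $\beta(f;Y_1,\dots,Y_n)$ the least countable $b$ with $D^b(X)=\emptyset$, or $\omega_1$ if there is none.

\begin{theorem}\label{criterion}
The following are equivalent for a function $f$ on $X$.

(i) $f\in\cL_{a,c}(X)$.

(ii) There are usc functions $q_m:X\to[0,c)$, $m\in\N$, such that
\[
\beta(f;Y_1,\dots,Y_n)\le a
\]
whenever $n\in\N$ and, for each $m\le n$, $Y_m$ is a closed set on which $q_m$ is locally constant.

(iii) There are $a$-stratified functions $f_n$, with values in the convex hull of $f(X)$, such that $f_n\to f$ pointwise and $\gamma((f_n))\le c$.
\end{theorem}

\begin{proof}
Clearly (iii) implies (i).

Suppose $(f_k)$ witnesses (i), and let $q_m$ be the level function of the family $(X^\nu((f_k),2^{-m}/3))$. Let $Y_1,\dots,Y_n$ be as in (ii), and fix $x\in X$. If $x\in Y_m$, then $q_m=q_m(x)$ at all points of $Y_m$ near $x$. Otherwise a neighborhood of $x$ misses $Y_m$. By Proposition \ref{upper}(a), there are therefore an open set $U\ni x$ and a single index $k$ such that
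\[
|f_k-f|\le2^{-m}/3\quad\text{on }U\cap Y_m,\qquad m\le n.
\]
By Lemma \ref{basic}, $U\cap D(H)\subseteq(U\cap H)^1(f_k,2^{-n}/3)$ for every closed $H$. Induction yields $U\cap D^a(X)\subseteq U^a(f_k,2^{-n}/3)=\emptyset$. Since $x$ was arbitrary, (ii) holds.

Now assume (ii). Fix a compatible metric, denote its open balls by $B(x,\delta)$, and put
\[
Y_{m,n}=\{x:q_m\le q_m(x)\text{ on }B(x,1/n)\}.
\]
(Sets of this kind appear in \cite[Theorem 4.1]{L-T} and \cite[Proposition 2.3]{L-N-T}.) The function $q_m$ takes the same value at any two points of $Y_{m,n}$ at distance less than $1/n$, so it is locally constant on $Y_{m,n}$. To see that $Y_{m,n}$ is closed, let $x_i\in Y_{m,n}$ converge to $x$. Then $q_m(x_i)$ is eventually equal to some $\nu$, and $q_m(x)\ge\nu$. Each $y\in B(x,1/n)$ lies in $B(x_i,1/n)$ for large $i$, so $q_m(y)\le\nu\le q_m(x)$.

Apply (ii) to $Y_{1,n},\dots,Y_{n,n}$. Lemmas \ref{control} and \ref{approx} provide an $a$-stratified function $f_n$, with values in the convex hull of $f(X)$, such that $|f_n-f|<2^{-m}$ on $Y_{m,n}$ for all $m\le n$.

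Given $x$ and $m$, choose $N\ge m$ so that $q_m\le q_m(x)$ on $B(x,2/N)$. Every $y\in B(x,1/N)$ with $q_m(y)\ge q_m(x)$ belongs to $Y_{m,n}$ for all $n\ge N$. Hence
\[
|f_n-f|<2^{-m}\quad\text{on }B(x,1/N)\cap\{q_m\ge q_m(x)\},\qquad n\ge N.
\]
It follows that $f_n\to f$ pointwise, and that
\[
\{q_m\ge\nu\}^1((f_n),2^{1-m})\subseteq\{q_m\ge\nu+1\}\qquad(\nu<c).
\]
By induction, $X^c((f_n),2^{1-m})\subseteq\{q_m\ge c\}=\emptyset$ for all $m$. Thus $\gamma((f_n))\le c$.
\end{proof}

\section{Decomposition with prescribed indices}

We now complete the proof of Theorem \ref{main}(1). At each accuracy, the derived sets of $f$ are grouped into blocks of length $w$, with one last block of length $a$ when $c$ is a successor. Blocks of length $w$ coming from different accuracies can be combined by natural sums. The last blocks are nested, so only one of them has to be taken into account.

\begin{theorem}\label{positive}
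If $\beta(f)\le a\star c$, then $f\in\cL_{a,c}(X)$.
\end{theorem}

\begin{proof}
Let $r_m$ be the level function of $(X^\eta(f,2^{-m}))$. It controls $f$ within $2^{-m}$ on $X$, and $r_m\le r_{m+1}<a\star c$. Let $q_m(x)$ be the largest $\nu<c$ with $w\cdot\nu\le r_m(x)$. This exists also when $c$ is a limit, since then $r_m(x)<w\cdot c$. Write
\[
r_m=w\cdot q_m+s_m.
\]
The function $q_m$ is usc, because $\{q_m\ge\nu\}=\{r_m\ge w\cdot\nu\}$ for $\nu<c$. Put $F_m=\{q_m=d\}$ if $c=d+1$, and $F_m=\emptyset$ if $c$ is a limit. The sets $F_m$ are closed and increase with $m$. Moreover,
\[
s_m<w\text{ on }X\setminus F_m,\qquad s_m<a\text{ on }F_m.
\]

We verify condition (ii) of Theorem \ref{criterion}. Let $Y_1,\dots,Y_n$ be closed, with $q_m$ locally constant on $Y_m$. Then $Z_m=Y_m\setminus F_m$ is clopen in $Y_m$, and hence closed in $X$. Define
\[
t_m=\begin{cases}s_m&\text{on }Z_m,\\0&\text{elsewhere},\end{cases}
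\qquad
t=\begin{cases}s_n&\text{on }F_n,\\0&\text{elsewhere}.\end{cases}
\]
These functions are usc, since $s_m$ is usc on any set on which $q_m$ is locally constant. Therefore so are
\[
u=t_1\oplus\dots\oplus t_n\quad\text{and}\quad p=u+t.
\]
Here the last sum is the ordinary ordinal sum. As $u<w$ and $t<a$, \eqref{arith} gives $p<u+a=a$. By Lemma \ref{control}, it remains to show that $p$ controls $f$ within $2^{-m}$ on $Y_m$ for each $m\le n$.

Fix $x\in Y_m$. Choose a neighborhood $U$ of $x$ such that $q_m$ is constant on $U\cap Y_m$, and such that $t\le t(x)$ and $t_i\le t_i(x)$ on $U$ for all $i\le n$. Let
\[
A=\{y\in U\cap Y_m:p(y)=p(x)\}.
\]
If $y\in U$ and $t(y)<t(x)$, then $p(y)\le u(x)+t(y)<p(x)$. Hence $t$ is constant on $A$. There are two cases.

Suppose that $t(x)>0$ or $x\in F_m$. Either assumption gives $A\subseteq F_n$, so $r_n=w\cdot d+t$ is constant on $A$.

Otherwise $A\subseteq Z_m$ and $t=0$ on $A$. Then $u$ is constant on $A$. Since $t_i\le t_i(x)$ on $A$ and $\oplus$ is strictly increasing in each variable, $t_m$ is constant on $A$. So $r_m=w\cdot q_m+t_m$ is constant on $A$.

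Both $r_m$ and $r_n$ control $f$ within $2^{-m}$ on $X$, and $x\in A$. In either case, therefore, $|f(y)-f(z)|<2^{-m}$ for all $y,z\in A$ sufficiently near $x$.
\end{proof}

If a uniform error is allowed, the product $a\cdot c$ is always the right bound. For compact spaces, the approximation in the next result is \cite[Theorem 4.2]{L-T}.

\begin{proposition}\label{closure}
The uniform closure of $\cL_{a,c}(X)$ is $\{f:\beta(f)\le a\cdot c\}$.
\end{proposition}

\begin{proof}
The latter set contains $\cL_{a,c}(X)$ by Proposition \ref{upper}, and is uniformly closed by Lemma \ref{basic}(c). By Lemmas \ref{control} and \ref{approx}, each of its members is a uniform limit of $(a\cdot c)$-stratified functions. It suffices to show that such a function $g$ lies in $\cL_{a,c}(X)$.

Let $r:X\to[0,a\cdot c)$ be usc, with $g$ continuous on each of its level sets. Write $r=a\cdot q+s$ with $q<c$ and $s<a$. Then $q$ is usc, and we take $q_m=q$ for all $m$. If $q$ is locally constant on each of the closed sets $Y_1,\dots,Y_n$, it is locally constant on their union $Y$. The function equal to $s$ on $Y$ and to $0$ elsewhere is then usc, and it controls $g$ within every $\eps$ on $Y$. Lemma \ref{control} and Theorem \ref{criterion} finish the proof.
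\end{proof}

\section{Optimality of the bounds}

In this section we prove Theorem \ref{main}(2) and Corollary \ref{pairs}. The counterexamples are sums of functions of separate variables, each of which attains its full oscillation index near every point.

\begin{definition}
A function $T$ is \emph{$\eta$-saturated} on a nonempty metrizable space $Z$ if $\bigcup_{\delta>0}Z^\eta(T,\delta)$ is dense in $Z$.
\end{definition}

\begin{lemma}\label{saturated}
For every $\eta<\omega_1$ there are a bounded function $T$ on $\Delta$ with $\beta(T)\le\eta+1$ and a countable set $Q\subseteq\Delta$ on which $T$ is $\eta$-saturated.
\end{lemma}

\begin{proof}
If $\eta=0$, take $T=0$ and let $Q$ be a singleton. Otherwise write $\eta=1+\zeta$. The ordinal interval $C=[0,\omega^\zeta]$ is a countable compact space with $C^{(\zeta)}\ne\emptyset=C^{(\zeta+1)}$. Define $h$ on $C^{(\mu)}\setminus C^{(\mu+1)}$ to be $0$ or $1$ according as $\mu$ is even or odd. Every neighborhood of a point of $C^{(\mu+1)}$ contains an isolated point of $C^{(\mu)}$ and an isolated point of $C^{(\mu+1)}$. By induction, $C^\mu(h,1)=C^{(\mu)}$ for all $\mu$.

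Let $(V_i)_{i\ge1}$ be a base of nonempty open sets for $\Delta$. Every nonempty open subset of $\Delta$ contains a copy of $C$, and such copies are nowhere dense. So we can choose pairwise disjoint copies $C_i\subseteq V_i$. Let $h_i$ be the corresponding copies of $h$. Put $T=2^{-i}(1+h_i)$ on $C_i$, and $T=0$ off $\bigcup_iC_i$.

Given $\eps>0$, there is $N$ such that $0\le T<\eps$ off the closed set $E=C_1\cup\dots\cup C_N$. Thus $\Delta^1(T,\eps)\subseteq E$, and $\Delta^{1+\zeta+1}(T,\eps)\subseteq E^{(\zeta+1)}=\emptyset$. Hence $\beta(T)\le\eta+1$.

Let $Q$ be the union of all the $C_i$ and a countable dense subset of $\Delta$ on which $T=0$. Then $C_i\subseteq Q^1(T,2^{-i})$. Therefore $Q^\eta(T,2^{-i})$ contains the nonempty set $C_i^\zeta(h_i,1)\subseteq V_i$, and $T$ is $\eta$-saturated on $Q$.
\end{proof}

\begin{lemma}\label{sum}
Let $T_j$ be a function on a metrizable space $Z_j$ with $\beta(T_j)\le\eta_j+1<\omega_1$, $1\le j\le n$. Then the function $f(x)=\sum_jT_j(x_j)$ on $Z_1\times\dots\times Z_n$ satisfies $\beta(f)\le(\eta_1\oplus\dots\oplus\eta_n)+1$.
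\end{lemma}

\begin{proof}
Let $p_j:Z_j\to[0,\eta_j]$ control $T_j$ within $\eps/n$, and put $p(x)=p_1(x_1)\oplus\dots\oplus p_n(x_n)$. For $y$ near $x$ we have $p_j(y_j)\le p_j(x_j)$ for all $j$. Hence $p(y)\le p(x)$, with equality only if $p_j(y_j)=p_j(x_j)$ for all $j$. So $p$ is usc and controls $f$ within $\eps$. Apply Lemma \ref{control}.
\end{proof}

Suppose now that $c$ is a successor, and write
\[
a=w\cdot k+\rho,\qquad c=\lambda+l+1,
\]
where $1\le k<\omega$, $\rho<w$, $0\le l<\omega$, and $\lambda$ is zero or a limit. By \eqref{arith},
\begin{equation}\label{normal}
a\star c=w\cdot\lambda+w\cdot(k+l)+\rho,\qquad
a\cdot c=w\cdot\lambda+w\cdot(k+kl)+\rho.
\end{equation}
Set $M=k+l+1$ and
\begin{equation}\label{etas}
\eta_1=\rho,\qquad\eta_2=\dots=\eta_M=w,\qquad\eta_{M+1}=w\cdot\lambda.
\end{equation}
Then $\eta_1\oplus\dots\oplus\eta_{M+1}=a\star c$.

\begin{theorem}\label{negative}
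With the notation \eqref{etas}, let $T_j$ be $\eta_j$-saturated on $Z_j$ for $1\le j\le M+1$, and let $Z=Z_1\times\dots\times Z_{M+1}$. Then $f(x)=\sum_jT_j(x_j)$ does not belong to $\cL_{a,c}(Z)$.
\end{theorem}

\begin{proof}
Assume that $f_n\to f$ pointwise, $\sup_n\beta(f_n)\le a$ and $\gamma((f_n))\le c$. For nonempty $H\subseteq Z$, let
\[
\phi(H)=\min_N\,\sup_{n\ge N}\beta_H(f_n).
\]
Then $1\le\phi(H)\le a$, and $\phi$ is monotone under inclusion. Call $H$ \emph{stable} if $\phi(V)=\phi(H)$ for every nonempty relatively open $V\subseteq H$. Every nonempty set has a stable relatively open subset: take a nonempty one on which $\phi$ is least.

We first fix the coordinates one at a time, beginning with the last. We choose points $y_j\in Z_j$ and stable sets $H_{M+1}\supseteq H_M\supseteq\dots\supseteq H_0$ so that $H_j$ is open in the slice
\[
S_j=\{x\in Z:x_i=y_i\text{ for all }i>j\}.
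\]
Start with a stable open subset $H_{M+1}$ of $S_{M+1}=Z$. Suppose $H_j$ has been chosen and $j\ge1$. Its projection on $Z_j$ is open and nonempty. By saturation, this projection contains a point $y_j\in Z_j^{\eta_j}(T_j,\delta_j)$ for some $\delta_j>0$. Then $H_j\cap S_{j-1}$ is nonempty and open in $S_{j-1}$. Let $H_{j-1}$ be a stable relatively open subset of it.

Put $\eps=\frac13\min_j\delta_j$. We have
\begin{equation}\label{slice}
H_{j-1}\subseteq H_j^{\eta_j}(f,3\eps),\qquad1\le j\le M+1.
\end{equation}
Indeed, let $x\in H_{j-1}$, and let $L\subseteq S_j$ be the copy of $Z_j$ obtained by varying the $j$-th coordinate of $x$. On $L$, the function $f$ is $T_j$ plus a constant, and $x_j=y_j$. Thus $x\in L^{\eta_j}(f,3\eps)\subseteq S_j^{\eta_j}(f,3\eps)$. As $H_j$ is open in $S_j$, \eqref{slice} follows from Lemma \ref{basic}(a).

Let $q:Z\to[0,c)$ be the level function of $(Z^\nu((f_n),\eps))$, and let $\nu_j$ be the minimum of $q$ on $H_j$. By \eqref{slice}, \eqref{arith} and Proposition \ref{upper}(b),
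\[
H_M\subseteq Z^{w\cdot\lambda}(f,3\eps)=Z^{a\cdot\lambda}(f,3\eps)\subseteq\{q\ge\lambda\}.
\]
Consequently,
\begin{equation}\label{chain}
\lambda+l\ge\nu_0\ge\nu_1\ge\dots\ge\nu_M\ge\lambda.
\end{equation}

\noindent\textbf{Claim.} If $1\le j\le M$ and $\nu_{j-1}=\nu_j$, then $\phi(H_j)\ge\eta_j+\phi(H_{j-1})$.

\smallskip
\noindent\textit{Proof of Claim.} Choose $x\in H_{j-1}$ with $q(x)=\nu_j$. Then $H_j\subseteq\{q\ge q(x)\}$. By Proposition \ref{upper}(a), there are an open set $U\ni x$ and $N$ such that $|f_n-f|\le\eps$ on $U\cap H_j$ for $n\ge N$. Let $V=U\cap H_{j-1}$. For $n\ge N$ and $0<\delta\le\eps$, \eqref{slice} and Lemma \ref{basic} give
\[
\emptyset\ne V\subseteq(U\cap H_j)^{\eta_j}(f,3\eps)\subseteq H_j^{\eta_j}(f_n,\delta).
\]
By Lemma \ref{basic}(b), $\beta_{H_j}(f_n,\delta)\ge\eta_j+\beta_V(f_n,\delta)$. Addition of $\eta_j$ on the left preserves nonempty suprema. Taking suprema over $\delta$, and then over tails of the sequence, we obtain $\phi(H_j)\ge\eta_j+\phi(V)$. Finally, $\phi(V)=\phi(H_{j-1})$ by stability. The Claim is proved.

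\smallskip
By \eqref{chain}, the inequality $\nu_{j-1}>\nu_j$ holds for at most $l$ of the indices $1,\dots,M$. So the Claim applies to $k+1$ indices $j_0<j_1<\dots<j_k$. Now $\eta_{j_0}\ge\rho$ and $\eta_{j_1}=\dots=\eta_{j_k}=w$. Use the Claim at these indices and the monotonicity of $\phi$ at the others. The result is
\[
\phi(H_M)\ge\eta_{j_k}+\dots+\eta_{j_0}+\phi(H_0)\ge w\cdot k+\rho+1=a+1,
\]
which contradicts $\phi(H_M)\le a$.
\end{proof}

\begin{example}\label{thomae}
Let $\theta$ be Thomae's function on $[0,1]$: it equals $1/q$ at a fraction $p/q$ in lowest terms and vanishes at the irrationals. Then $[0,1]^1(\theta,\eps)$ is the finite set $\{\theta\ge\eps\}$. So $\theta$ is $1$-saturated and $\beta(\theta)=2$. Put
\[
\Theta_n(x)=\theta(x_1)+\dots+\theta(x_n),\qquad x\in[0,1]^n.
\]
For finite $a,c$ with $a+c-1=n$, Theorem \ref{negative}, with one-point spaces as the first and last factors, shows that $\Theta_n\notin\cL_{a,c}([0,1]^n)$. Lemma \ref{sum} and Theorem \ref{positive} now show that $\beta(\Theta_n)=n+1$, and that for all finite $a$ and $c$,
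\[
\Theta_n\in\cL_{a,c}([0,1]^n)\quad\Longleftrightarrow\quad n+1\le a+c-1.
\]
In particular, $\Theta_3$ answers \cite[Problem 4.7]{L-T} in the negative.
\end{example}

To move the examples into a given space, we use two known results. First, any countable dense subset of $\Delta$ can be carried onto any other by a homeomorphism of $\Delta$ (see \cite{B}). Second, a function of countable oscillation index on a nonempty closed subset of a metric space extends to the whole space with the same index. This is \cite[Theorem 3.6]{L-T}; it is stated for general metric spaces in \cite{L-T2}.

\begin{lemma}\label{transfer}
Suppose $X$ is not scattered. Let $g$ be a bounded function on $\Delta$ with $\beta(g)<\omega_1$, and let $Q\subseteq\Delta$ be countable. Then there are a bounded function $f$ on $X$ and a continuous map $e:Q\to X$ such that $\beta(f)\le\beta(g)$ and $f\circ e=g_{|Q}$.
\end{lemma}

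\begin{proof}
We may enlarge $Q$ so that it is dense. Let $P\subseteq X$ be nonempty and without isolated points, and work in a metric completion of $X$. For finite binary words $u$, choose recursively points $x_u\in P$ and closed balls $B_u$ centered at $x_u$, of positive radius at most $2^{-|u|}$, so that $x_{u0}=x_u$ and $B_{u0},B_{u1}$ are disjoint subsets of $B_u$. Then $K=\bigcap_n\bigcup_{|u|=n}B_u$ is a Cantor set in which the points $x_u$ are dense. Take a homeomorphism $h:\Delta\to K$ that maps $Q$ onto the set of these points, and let $e=h_{|Q}$.

On the closed subset $K\cap X$ of $X$, the function $g\circ h^{-1}$ has index at most $\beta(g)$. Extend it to $X$ with the same index, and truncate the extension at $\pm\sup|g|$. Truncation does not increase the index, so the resulting function $f$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) consists of Theorem \ref{positive} and Proposition \ref{upper}(b). Assume that $X$ is not scattered. By Lemmas \ref{saturated}, \ref{transfer} and \ref{basic}(d), for each $\eta<\omega_1$ there is a bounded function $g_\eta$ on $X$ with $\beta(g_\eta)=\eta+1$.

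If $\eta<a\cdot c$, choose $\delta>0$ with $X^\eta(g_\eta,3\delta)\ne\emptyset$. Proposition \ref{closure} gives $g\in\cL_{a,c}(X)$ with $|g-g_\eta|\le\delta$, and then $\beta(g)\ge\eta+1$ by Lemma \ref{basic}(c). This proves the formula for the supremum.

If $c$ is a limit, then $a\star c=a\cdot c$, and $f=g_{a\cdot c}$ lies outside $\cL_{a,c}(X)$ by (1). If $c$ is a successor, let $T_j$ and $Q_j$ be given by Lemma \ref{saturated} for the ordinals $\eta_j$ in \eqref{etas}. The product of $M+1$ copies of $\Delta$ is a Cantor set. On it, $g(x)=\sum_jT_j(x_j)$ has index at most $(a\star c)+1$ by Lemma \ref{sum}. Its restriction to the countable set $Q=\prod_jQ_j$ is not in $\cL_{a,c}(Q)$, by Theorem \ref{negative}. Let $f$ be given by Lemma \ref{transfer}. Then $\beta(f)\le(a\star c)+1$, and $f\notin\cL_{a,c}(X)$ by Lemma \ref{basic}(d). Part (1) forces $\beta(f)=(a\star c)+1$.
\end{proof}

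\begin{proof}[Proof of Corollary \ref{pairs}]
By Theorem \ref{main}, we need only decide when $a\star c=a\cdot c$. Equality holds if $c$ is a limit. If $c$ is a successor, \eqref{normal} shows that it holds exactly when $k=1$ or $l=0$.
\end{proof}

Some hypothesis on $X$ is needed in Theorem \ref{main}(2), since every function on a discrete space is continuous. The results above leave the following question open.

\begin{problem}
Given a countable compact space $K$, what is the least oscillation index of a function outside $\cL_{a,c}(K)$, when such a function exists?
\end{problem}

\section{Functions of higher Baire class}

Let $(X,\tau)$ be a Polish space and let $1\le\xi<\omega_1$. Denote by $\cT_\xi$ the set of Polish topologies $\sigma$ on $X$ with $\tau\subseteq\sigma\subseteq\Sigma^0_\xi(\tau)$. Following the method of \cite{E-K-V}, put
\[
\beta^*_\xi(f)=\min_{\sigma\in\cT_\xi}\beta_{(X,\sigma)}(f),\qquad
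\gamma^*_\xi((f_n))=\min_{\sigma\in\cT_\xi}\gamma_{(X,\sigma)}((f_n)).
\]
The index $\beta^*_\xi$ is the oscillation rank introduced in \cite{E-K-V} for functions of Baire class $\xi$. Define $\cL^\xi_{a,c}(X)$ like $\cL_{a,c}(X)$, with $\beta^*_\xi$ and $\gamma^*_\xi$ in place of $\beta$ and $\gamma$. We show that the freedom to refine the topology does not change the optimal bounds.

The tool is the following lemma. It is a topological form of the jump inversion theorem of Friedberg \cite{F} and MacIntyre \cite{M}, and its proof uses their idea of coding information into generic points. Jump inversion is used for a similar purpose in \cite{K-M}.

\begin{lemma}\label{jump}
Let $X$ be an uncountable Polish space and let $2\le\xi<\omega_1$. There is a map $J:X\to\Delta$ with the following properties.

(a) $J$ is continuous on $(X,\sigma)$ for some $\sigma\in\cT_\xi$.

(b) For every $\sigma\in\cT_\xi$ there is a continuous $s:\Delta\to(X,\sigma)$ such that $J\circ s$ is the identity.
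\end{lemma}

\begin{proof}
Identify a compact subset of $X$ with $P=\Delta\times\Delta$. For $A\subseteq P$, write $A_z=\{x:(z,x)\in A\}$. For a finite binary word $u$, let $[u]$ be the set of points of $\Delta$ that extend $u$. An \emph{$\eta$-set} is a set of the form $\bigcup_uB_u\times[u]$ with all $B_u\in\Sigma^0_\eta(\Delta)$. Its sections are open. Call a set \emph{large} if it is a countable intersection of $\xi$-sets all of whose sections are dense.

\smallskip
\noindent\textbf{Claim.} If $1\le\eta\le\xi$, each member of $\Sigma^0_\eta(P)$ agrees with an $\eta$-set on some large set.

\smallskip
\noindent\textit{Proof of Claim.} Open sets are $1$-sets, and the property in question is preserved by countable unions. By induction, it suffices to consider $P\setminus A$, where $A$ agrees on a large set $G$ with a $\zeta$-set $O=\bigcup_uB_u\times[u]$, and $\zeta<\eta$. Put
\[
B'_v=\Delta\setminus\bigcup\{B_u:[u]\cap[v]\ne\emptyset\},\qquad O'=\bigcup_vB'_v\times[v].
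\]
Then $O'$ is an $\eta$-set, and $O'_z$ is the interior of $\Delta\setminus O_z$ for each $z$. Thus $G\cap(O\cup O')$ is large, and $P\setminus A$ agrees with $O'$ on it. The Claim is proved.

\smallskip
By \cite[Theorem 22.3]{Ke}, there is $W\in\Sigma^0_\xi(\Delta\times P)$ whose sections over the first factor are all the members of $\Sigma^0_\xi(P)$. Let $z\mapsto(z^i)_{i\in\N}$ be a homeomorphism of $\Delta$ onto $\Delta^{\N}$, and put
\[
A_i=\{(z,x):(z^i,(z,x))\in W\}\in\Sigma^0_\xi(P).
\]
For any sequence $(E_i)$ in $\Sigma^0_\xi(P)$, choosing $z^i$ to code $E_i$ gives a point $z$ with
\begin{equation}\label{diagonal}
(A_i)_z=(E_i)_z\quad\text{for all }i.
\end{equation}
By the Claim, there is a large set $G$ on which every $A_i$ agrees with a $\xi$-set. In particular, $(A_i)_z\cap G_z$ is open in $G_z$ for all $i$ and $z$. Write $G=\bigcap_{n\ge1}G_n$, where $G_n=\bigcup_uB^n_u\times[u]$ is a $\xi$-set with dense sections.

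Fix $n$ and a word $u$. For each word $v$ extending $u$, form the union of the sets $B^n_{v'}$ over all initial segments $v'$ of $v$, including $v$ itself. These $\Sigma^0_\xi$ sets cover $\Delta$, because the sections of $G_n$ are dense. By the reduction theorem \cite[Theorem 22.16]{Ke}, they can be shrunk to a partition of $\Delta$ into $\Sigma^0_\xi$ sets. We obtain words $e_n(z,u)$ extending $u$ such that $[e_n(z,u)]\subseteq(G_n)_z$, and such that $z\mapsto e_n(z,u)$ has $\Sigma^0_\xi$ fibers.

For $z,y\in\Delta$, define words
\[
u_1=e_1(z,\emptyset),\qquad u_{n+1}=e_{n+1}(z,u_ny_n),
\]
where $u_ny_n$ is $u_n$ followed by the $n$-th digit of $y$. The word $u_n$ depends only on $z$ and $y_1,\dots,y_{n-1}$. When these digits are fixed, it is a function of $z$ with $\Sigma^0_\xi$ fibers. Let $s_z(y)$ be the point that extends all the $u_n$. Then $s_z:\Delta\to G_z$ is continuous.

For $(z,x)\in P$, define $J(z,x)=y$ recursively: $y_n$ is the digit of $x$ in position $|u_n|+1$, where $u_n$ is computed from $z$ and $y_1,\dots,y_{n-1}$. Then $J(z,s_z(y))=y$. Extend $J$ to $X$ by a constant. For a word $t$ of length $N\ge1$,
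\[
P\cap J^{-1}([t])=\bigcap_{n\le N}\bigcup_v\bigl(\{z:u_n(z,t_1,\dots,t_{n-1})=v\}\times\{x:x_{|v|+1}=t_n\}\bigr).
\]
Since $\xi\ge2$, it follows that $J^{-1}([t])\in\Sigma^0_\xi(\tau)$. Its complement is a finite union of sets of the same kind, so $J^{-1}([t])$ is ambiguous of class $\xi$. By Kuratowski's theorem \cite[Theorem 22.18]{Ke}, any countably many such sets are clopen in some $\sigma\in\cT_\xi$. This proves (a).

For (b), let $(E_i)$ be the traces on $P$ of a countable base for $\sigma$. Choose $z$ satisfying \eqref{diagonal}, and put $s(y)=(z,s_z(y))$. Then $s^{-1}(E_i)=s_z^{-1}((A_i)_z\cap G_z)$ is open for every $i$. So $s$ is continuous into $(X,\sigma)$, and $J\circ s$ is the identity.
\end{proof}

\begin{theorem}\label{higher}
Let $X$ be a Polish space and let $1\le\xi<\omega_1$. Then
\[
\{f:\beta^*_\xi(f)\le a\star c\}\subseteq\cL^\xi_{a,c}(X)\subseteq\{f:\beta^*_\xi(f)\le a\cdot c\}.
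\]
If $X$ is uncountable, there is a bounded $f\notin\cL^\xi_{a,c}(X)$ with $\beta^*_\xi(f)=(a\star c)+1$, and the supremum of $\beta^*_\xi$ on $\cL^\xi_{a,c}(X)$ is $a\cdot c$.
\end{theorem}

\begin{proof}
For $\xi=1$ this is contained in Theorem \ref{main}, so let $\xi\ge2$. The topology generated by countably many members of $\cT_\xi$ is Polish \cite[Lemma 13.3]{Ke}. It has a countable base of $\Sigma^0_\xi(\tau)$ sets, and hence belongs to $\cT_\xi$. By Lemma \ref{basic}(d), refining the topology increases neither index. Thus a single topology can be used for a sequence and all of its terms, and
\[
\cL^\xi_{a,c}(X)=\bigcup_{\sigma\in\cT_\xi}\cL_{a,c}(X,\sigma).
\]
The inclusions now follow from Theorem \ref{main}(1).

If $X$ is uncountable, take $J$ from Lemma \ref{jump}. Applying Lemma \ref{basic}(d) to $J$ and to its sections $s$, we find that for every function $g$ on $\Delta$,
\[
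\beta^*_\xi(g\circ J)=\beta(g),\qquad
g\circ J\in\cL^\xi_{a,c}(X)\iff g\in\cL_{a,c}(\Delta).
\]
The remaining assertions follow from Theorem \ref{main}(2) for the space $\Delta$.
\end{proof}

\end{document}
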